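# Global solutions of Kirchhoff systems with large data, and of the Kirchhoff equation without spatial decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuyama and Ruzhansky proved global existence for strictly hyperbolic Kirchhoff systems with data that are small in a dispersive class $\mathscr Y$. We go beyond both restrictions. For general systems we replace smallness by closeness to a polarized wave of any size that satisfies a Penrose condition. Their theorem is the case of the zero wave. For the Kirchhoff equation we replace $\mathscr Y$ by a Szegő-type condition on the spectral density, which requires no spatial decay. In particular, take any datum in $H^\sigma\times H^{\sigma-1}$ with $\sigma>3/2$, and add almost any multiple of one explicit datum. Then all small multiples of the sum have global solutions.

## 1. Results

Let $n\ge1$ and write $\xi=\rho\omega$ with $\rho>0$, $\omega\in S^{n-1}$. The Fourier transform on $\mathbb R^n$ is unitary. A Kirchhoff system is
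$$\partial_t\hat U=i\rho A(s(t),\omega)\hat U,\qquad s(t)=\langle SU(t),U(t)\rangle_{L^2},\qquad U(0)=U_0,\tag{1}$$
where $S$ is a Hermitian matrix. We assume that $A$ is measurable, bounded and uniformly Lipschitz in $s$, with real and uniformly separated eigenvalues $\varphi_p(s,\omega)$. Its eigenprojections are $\Pi_p(s,\omega)$. A symbol given on a compact $s$-interval is extended by constants.

The basic example, with $U=(|D|u,u_t)$, is the Kirchhoff equation
$$u_{tt}=m(\|\nabla u\|_2^2)\,\Delta u.\tag{2}$$
The classical case is $m(s)=1+s$. We allow complex-valued $u$.

For a function or tempered distribution $F(\rho)$ on $\mathbb R$, put $\check F(\tau)=\int e^{i\tau\rho}F\,d\rho$ and $\|F\|_{\mathcal A}=\|\check F\|_{L^1}$, summed over entries for matrices. Set
$$F_U(\rho,\omega)=1_{\rho>0}\,\rho^n\,\hat U(\rho\omega)\hat U(\rho\omega)^*,\qquad |||F|||=\int_{S^{n-1}}\|F(\cdot,\omega)\|_{\mathcal A}\,d\omega .$$
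The class $\mathscr Y$ is defined by $|||F_U|||<\infty$.

### Previous results

Matsuyama and Ruzhansky [1, Theorem 2.1] proved that (1) has a solution in $C(\mathbb R;L^2)$ if $\|U_0\|_2^2+|||F_{U_0}|||$ is small, with uniqueness for $U_0\in H^1$. This extended Callegari and Manfrin [3], and it is the best result I know for general systems.

For (2), global existence is known in three settings; see the survey [2].

* **Small dispersive data** (Greenberg–Hu, D'Ancona–Spagnolo, Yamazaki, Rzymowski, Kajitani, Matsuyama). The largest class is that of Kajitani [4]. Like $\mathscr Y$, it forces $\rho^{n+2}\int|\hat u(0,\rho\omega)|^2d\omega$ to have small $\mathcal A$-norm, and hence to be bounded and continuous.
* **Analytic, quasi-analytic or lacunary data** (Bernstein, Pohozaev, Nishihara, Manfrin, Hirosawa, Ghisi–Gobbino [5]).
* **The special nonlinearity** $m(s)=(c_1+c_2s)^{-2}$ (Pohozaev [6], Panizzi, Campos–Killip–Vişan [7]).

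The removal of $\mathscr Y$ was announced without proof in [2, §4], and solvability for general Sobolev data was claimed in arXiv:2207.02076. Later work such as [8] still treats the problem as open, and we do not use these claims. Ghisi and Gobbino [9] have recently constructed blow-up for a forced abstract Kirchhoff equation.

### Large data for systems

Let $U_*\in L^2\cap\mathscr Y$ and $s_*=\langle SU_*,U_*\rangle$. In the next two formulas, $\Pi_p$, $\varphi_p$ and $\partial_sA$ are evaluated at $(s_*,\omega)$. Call $U_*$ *polarized* if
$$\Pi_pF_{U_*}\Pi_q^*=0\qquad(p\neq q).$$
This says that each $\hat U_*(\xi)$ lies in a single eigenspace. If $U_*\ne0$, assume that $s\mapsto A(s,\cdot)\in L^\infty$ is $C^1$ near $s_*$, and define $\mathcal K\in L^1(\mathbb R)$ by
$$\mathcal K(t)=2\operatorname{Re}\sum_{p\ne q}\int_{S^{n-1}} i\operatorname{tr}\Big[S\,\Pi_p(\partial_sA)\Pi_q\,\check F_{U_*}\big((\varphi_p-\varphi_q)t,\omega\big)\,\Pi_q^*\Big]d\omega .$$
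If $U_*=0$, put $\mathcal K=0$.

**Theorem 1.** *Let $U_*$ be polarized, and suppose that for both signs*
$$\pm\int_0^\infty e^{-zt}\mathcal K(\pm t)\,dt\ne1\qquad(\operatorname{Re}z\ge0).\tag{P}$$
*There are $\eta,C>0$ such that, if $U_0\in L^2$ and*
$$\mathsf d:=|\langle SU_0,U_0\rangle-s_*|+|||F_{U_0}-F_{U_*}|||\le\eta,$$
*then (1) has a solution $U\in C(\mathbb R;L^2)$. It satisfies $|\hat U(t,\xi)|\le C|\hat U_0(\xi)|$, and $s$ has total variation at most $C\mathsf d$. If $U_0\in H^\sigma$ with $\sigma\ge\frac12$, then $U\in C(\mathbb R;H^\sigma)\cap C^1(\mathbb R;H^{\sigma-1})$, and $U$ is unique in $C(\mathbb R;H^{1/2})$.*

The case $U_*=0$ is the theorem of [1], with uniqueness lowered from $H^1$ to $H^{1/2}$. In §3 we verify (P) for waves of arbitrary amplitude in coupled Kirchhoff equations.

### Data without decay

Put $(v,w)_\rho=\rho^{n-1}\operatorname{Re}\int\hat v(\rho\omega)\overline{\hat w(\rho\omega)}\,d\omega$. For $f=(f_0,f_1)\in H^1\times L^2$, let $G_f(\rho)$ be the $2\times2$ Gram matrix of $(|D|f_0,f_1)$ for this form. Let $\lambda_f(\rho)$ be its smallest eigenvalue, except that we put $\lambda_f=\operatorname{tr}G_f$ if $f_1\equiv0$.

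Given $\gamma>1$ and $\kappa>0$, define
$$\|F\|_\gamma=\sup_{N\ge0}(1+N)^\gamma\int_N^\infty|F|\,d\rho,\qquad \mu(\rho)=\kappa(1+\rho)^{-1-\gamma},\qquad \ell_f=\log^+\frac{\mu}{\lambda_f}.$$
Call $b\in H^1\times L^2$ a *Szegő datum* if, for some such $\gamma$ and $\kappa$,

* **(T)** the functions $G^N(t)=N^{1+\gamma}G_b(Nt)$, $N\ge1$, form a relatively compact subset of $L^1_{\rm loc}(0,\infty)$;
* **(S)** $N^{-1}\int_0^N\ell_b\,d\rho\to0$ as $N\to\infty$.

Condition (T) implies $\|G_b\|_\gamma<\infty$, so $b\in H^{3/2}\times H^{1/2}$. On a bounded frequency range, the only requirement is that $\log\lambda_b$ be integrable. Put
$$d(f;b)=\|G_f-G_b\|_\gamma+\sup_{N\ge1}\frac1N\int_0^N(\ell_f-\ell_b)^+d\rho .$$
We call a datum *global* if (2) has a unique solution in $C(\mathbb R;H^{3/2})\cap C^1(\mathbb R;H^{1/2})$ with that datum.

**Theorem 2.** *Let $m\in C^2[0,\infty)$ with $m>0$ and $m'>0$, and let $b$ be a Szegő datum. There is $\eta>0$ such that the following hold whenever $d(f;b)\le\eta$.*

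*(a) The datum $\sqrt\varepsilon f$ is global for $0<\varepsilon\le\eta$.*

*(b) If $G_b(\rho)$ is a multiple of $\operatorname{diag}\big(1,m(\|\nabla b_0\|_2^2)\big)$ for almost every $\rho$, then $f$ itself is global, whatever the size of $b$.*

*In both cases $\sup_t\|G_{(u(t),u_t(t))}\|_\gamma<\infty$.*

For $\sigma>3/2$, define real functions $k_0,k_1$ by
$$\hat k_0=(1+|\xi|^2)^{-\sigma/2-n/4},\qquad \hat k_1=i\operatorname{sgn}(\xi_1)|\xi|\,\hat k_0 .$$

**Corollary 3.** *Let $m$ be as in Theorem 2.*

*(i) Let $\psi\in H^1$ and $\beta(\rho)=\rho^{n+1}\int|\hat\psi(\rho\omega)|^2d\omega$. Suppose that $\log\beta\in L^1(0,N)$ for every $N$, and that $\rho^{1+\gamma}\beta(\rho)$ has a finite positive limit at infinity for some $\gamma>1$. Then all sufficiently small multiples of $(\psi,0)$ are global.*

*(ii) For every $f\in H^\sigma\times H^{\sigma-1}$ and almost every $\theta\in\mathbb R$, all sufficiently small multiples of $f+\theta(k_0,k_1)$ are global.*

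*(iii) Let $\theta\in\mathbb R\setminus\{0\}$ and $c^2=m(\theta^2\|\nabla k_0\|_2^2)$. Then $\theta(k_0,ck_1)+if$ is global for every real-valued $f$ in a neighbourhood of $0$ in $H^\sigma\times H^{\sigma-1}$.*

In (i) we may take $\beta\notin L^p(1,2)$ for every $p>1$. Then no nonzero multiple of the datum lies in $\mathscr Y$ or in Kajitani's class. By Sobolev embedding, $\langle x\rangle^\varkappa\psi\notin L^2$ for every $\varkappa>0$. Also, (S) puts energy $\gtrsim N^{-\gamma}$ in every large shell $N\le\rho\le2N$, so Szegő data are neither quasi-analytic nor lacunary.

Theorem 2 concerns (2) only. It does not settle global existence for all small Sobolev data, because the lower bound (S) is essential to the proof.

**Sources of ideas.** Theorem 1 combines the modulation invariance of $\mathcal A$, used in [1], with the Volterra method of Landau damping [10]. Theorem 2 uses a Szegő-type trace formula as in [11], in the time variable, evaluated at imaginary spectral parameter as in [12]. The almost conservation law in Step 4 of §4 is related to the exact laws of [6, 7].

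## 2. Local theory

The following is standard for (2). We include the proof for systems.

**Lemma 4.** *For $U_0\in H^{1/2}$, (1) has a unique maximal solution that is continuous in $H^{1/2}$. It continues as long as its $H^{1/2}$ norm stays bounded. Moreover $s\in C^1$, and*
$$|\hat U(t,\xi)|\le C\exp\Big(C\Big|\int_0^t|s'|\Big|\Big)|\hat U_0(\xi)|.\tag{3}$$

*Proof.* The matrix $\sum_p\Pi_p^*\Pi_p$ is bounded, uniformly positive and Lipschitz in $s$, and it symmetrizes $A$. So (3) holds, from any initial time, for the linear equation with a prescribed Lipschitz function $s$.

Let $U^s$ be that linear solution, and put $\mathcal Ts=\langle SU^s,U^s\rangle$. Consider functions $s$ on $[-T,T]$ with $s(0)=\langle SU_0,U_0\rangle$ and Lipschitz constant at most $L$, where $LT\le1$. The equation and Duhamel's formula give
$$|(\mathcal Ts)'|\le C\|U_0\|_{H^{1/2}}^2,\qquad |\mathcal Ts-\mathcal T\tilde s|(t)\le C\|U_0\|^2_{H^{1/2}}\Big|\int_0^t|s-\tilde s|\Big|.$$
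For $L=1+C\|U_0\|_{H^{1/2}}^2$ and $T=1/(2L)$, the map $\mathcal T$ is a contraction in the uniform norm. Every solution continuous in $H^{1/2}$ has $s\in C^1$, so the second estimate also gives uniqueness. ∎

For (2), the energy $\|u_t\|_2^2+M(s)$ is conserved, where $M(s)=\int_0^sm$. For $m$ as in Theorem 2 this confines $s$ to a compact interval, so Lemma 4 applies.

## 3. Proof of Theorem 1

Time reversal replaces $\mathcal K(t)$ by $-\mathcal K(-t)$, so we consider $t\ge0$. First let $U_0\in H^{1/2}$. Suppose that $\upsilon:=\int_0^T|s'|\le\upsilon_0$ and $\mathsf d\le\upsilon_0$, where $\upsilon_0$ is small. We show that $\upsilon\le C\mathsf d$, with $C$ independent of $T$.

**Diagonalization.** Choose measurable unit eigenvectors $v_p(\omega)$ of $A(s_*,\omega)$. Let $V(s,\omega)$ have columns $\Pi_p(s,\omega)v_p(\omega)$. Near $s_*$, both $V$ and $V^{-1}$ are bounded and Lipschitz in $s$. Put
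$$\vartheta_p=\int_0^t\varphi_p(s(t'),\omega)\,dt',\qquad \vartheta_{pq}=\vartheta_p-\vartheta_q,\qquad w_p=e^{-i\rho\vartheta_p}(V^{-1}\hat U)_p,$$
and $F=1_{\rho>0}\rho^nww^*$. With $B=-V^{-1}\partial_tV$ and $\tilde B_{pq}=B_{pq}e^{-i\rho\vartheta_{pq}}$, we have $|B|\le C|s'|$ and
$$F(t)=F(0)+\int_0^t(\tilde BF+F\tilde B^*)\,dt'.\tag{4}$$
Differentiating $s$ by means of (1) gives
$$s'(t)=\sum_{p\ne q}\int c_{pq}\,\check F_{pq}\big(t,\vartheta_{pq}(t),\omega\big)\,d\omega,\qquad c_{pq}=i(\varphi_p-\varphi_q)(V^*SV)_{qp}.\tag{5}$$

By polarization, $\Phi=V(s_*)^{-1}F_{U_*}(V(s_*)^{-1})^*$ is diagonal. Also $|||F(0)-\Phi|||\le C\mathsf d$. Multiplication by $e^{i\rho\vartheta}$ is an isometry of $\mathcal A$, so Picard iteration in (4) gives
$$\int\sup_{t\le T}\|F(t)-\Phi\|_{\mathcal A}\,d\omega\le C(\mathsf d+\upsilon).\tag{6}$$

**The Volterra equation.** Insert (4) in (5), and write $F=\Phi+(F-\Phi)$ under the time integral. For $p\ne q$, the derivative $\vartheta_{pq}'$ is bounded away from zero. Hence
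$$\int_0^T|\chi(\vartheta_{pq}(t)-y)|\,dt\le C\|\chi\|_{L^1}\qquad(y\in\mathbb R).\tag{7}$$
So in $L^1(0,T)$ the term with $F(0)$ has norm at most $C\mathsf d$. By (6), the term with $F-\Phi$ has norm at most $C\upsilon(\mathsf d+\upsilon)$. The remaining term vanishes if $U_*=0$, and otherwise equals
$$2\operatorname{Re}\sum_{p\ne q}\int\!\!\int_0^tc_{pq}(t)B_{pq}(t')\,\check\Phi_{qq}\big(\vartheta_{pq}(t)-\vartheta_{pq}(t'),\omega\big)\,dt'd\omega .$$

Differentiating $AV=V\operatorname{diag}(\varphi_p)$ gives $(\varphi_p-\varphi_q)B_{pq}=s'\,(V^{-1}\partial_sA\,V)_{pq}$. Therefore, as $\upsilon_0\to0$,
$$c_{pq}(t)B_{pq}(t')=s'(t')\Big[i(V^*SV)_{qp}(V^{-1}\partial_sA\,V)_{pq}\big|_{s=s_*}+o(1)\Big].$$
For each $\chi\in L^1(\mathbb R)$ we also have, uniformly in $T$ and in the solution,
$$\sup_{t'}\int_{t'}^T\big|\chi(\vartheta_{pq}(t)-\vartheta_{pq}(t'))-\chi\big((\varphi_p-\varphi_q)(s_*,\omega)\,(t-t')\big)\big|\,dt=o(1).$$
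For $\chi\in C_c$ this holds because $\vartheta'_{pq}=(\varphi_p-\varphi_q)(s_*,\omega)+O(\upsilon_0)$. The general case follows by density and (7). Dominated convergence in $\omega$ now gives
$$\Big\|s'-\int_0^t\mathcal K(t-t')s'(t')\,dt'\Big\|_{L^1(0,T)}\le C\mathsf d+o(1)\,\upsilon .$$

The Paley–Wiener theorem [13, Chapter 2, Theorem 4.1] states that a kernel in $L^1(0,\infty)$ whose Laplace transform omits the value $1$ on $\operatorname{Re}z\ge0$ has a resolvent kernel in $L^1(0,\infty)$. So (P) gives $\upsilon\le C\mathsf d+o(1)\upsilon$.

Fix $\upsilon_0$ small enough to absorb the last term, and then take $\eta\ll\upsilon_0$. By continuity, $\upsilon\le C\mathsf d$ throughout the lifespan. Lemma 4 and (3) give all the assertions for $U_0\in H^\sigma$, $\sigma\ge\frac12$.

**Data in $L^2$.** Halve $\eta$. Let $U_0^j=\chi(|D|/j)U_0$, where $\chi\in C_c^\infty(\mathbb R)$, $0\le\chi\le1$ and $\chi(0)=1$. Then $F_{U_0^j}=\chi(\rho/j)^2F_{U_0}\to F_{U_0}$ in $|||\cdot|||$, so the result above applies for large $j$.

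By Helly's theorem, a subsequence of the functions $s^j$ converges pointwise to some $s$ of variation at most $C\mathsf d$. For almost every $\xi$, the function $\hat U^j(t,\xi)$ then converges to the solution $\hat U(t,\xi)$ of the linear equation with this $s$. The bound $|\hat U^j|\le C|\hat U_0|$ and dominated convergence give $U\in C(\mathbb R;L^2)$ and $s=\langle SU,U\rangle$. ∎

**Example.** Consider finitely many equations $\partial_t^2u_j=m_j(s)\Delta u_j$, with $s=\sum_j\|\nabla u_j\|_2^2$. Let the $m_j$ be $C^1$, positive and pairwise distinct, with $m_j'>0$. Take Schwartz profiles $u_j$ of any size, with velocities $\pm ic_j|D|u_j$, where $c_j^2=m_j(s_*)$. This datum is polarized.

Put $\Phi_j=\rho^{n+2}\int|\hat u_j|^2d\omega$. Computing with the eigenvectors $(1,\pm ic_j)$ gives the odd kernel
$$\mathcal K(t)=-\sum_j\frac{m_j'(s_*)}{c_j}\int_0^\infty\Phi_j(\rho)\sin(2c_j\rho t)\,d\rho .$$
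For $\operatorname{Re}z>0$, its Laplace transform is
$$-\sum_j2m_j'(s_*)\int_0^\infty\frac{\rho\,\Phi_j(\rho)}{z^2+4c_j^2\rho^2}\,d\rho .$$
Suppose that some $\Phi_j$ is positive on $(0,\infty)$. The transform is then nonpositive for $z\geq0$. It is nonreal at every other point of the closed half-plane, by the Plemelj formula on the imaginary axis. So (P) holds at every amplitude.

## 4. Proof of Theorem 2

Write $u=\sqrt\varepsilon\,v$, with $\varepsilon=1$ in case (b). Then $v$ has datum $f$, and $s=\varepsilon\|\nabla v\|_2^2$. The hypotheses are invariant under time reversal, so we take $t\ge0$. Assume $\eta\le1$.

Constants $C$ depend only on $m,b,\gamma,\kappa$. In this section, $o(1)$ denotes a quantity that tends to zero as $N\to\infty$ at a rate depending only on these data. Unmarked integrals are over $\rho\in(0,\infty)$.

### Variables

Conservation of $\mathcal E=\|v_t\|_2^2+M(s)/\varepsilon$ gives $0\le s\le C\varepsilon$. Let $c=\sqrt{m(s)}$ and $\tau=\int_0^tc\,dt$. A dot denotes $\partial_\tau$. Put
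$$q=\frac{\dot c}{2c},\qquad h=\frac{4m(s)^{3/2}}{m'(s)},\qquad P=\sqrt c\,|D|v,\qquad Q=\frac{v_t}{\sqrt c}.$$
Then $\dot P=|D|Q+qP$ and $\dot Q=-|D|P-qQ$. Also $C^{-1}\le h\le C$, and $\dot h=h_1q$ with $|h_1|\le C$.

Define the densities
$$e=(P,P)_\rho+(Q,Q)_\rho,\qquad x=(P,P)_\rho-(Q,Q)_\rho,\qquad y=2(P,Q)_\rho,\qquad g=x+iy.$$
They satisfy $|g|\le e$ and
$$\dot e=2qx,\qquad \dot x=2\rho y+2qe,\qquad \dot y=-2\rho x,\qquad hq=\varepsilon\int\rho y .\tag{8}$$
The initial values $e_0,g_0$ are linear combinations of the entries of $G_f$, with bounded constant coefficients.

### Two linear identities

Fix a time $\tau=T$ in the lifespan. For $\operatorname{Im}z\ge0$, solve backwards
$$\dot R=-2izR-q(1-R^2),\qquad R(T,z)=0,\tag{9}$$
and put $r(z)=R(0,z)$ and $a(z)=\exp\int_0^TqR\,d\tau$. From
$$-\partial_\tau|R|^2=-4\operatorname{Im}z\,|R|^2+2q\operatorname{Re}R\,(1-|R|^2)$$
we obtain
$$|R|\le\tanh\int_0^T|q|\,d\tau<1,\qquad |R|\le\frac{\sup_{[0,T]}|q|}{2\operatorname{Im}z},\tag{10}$$
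and also $|a|^2(1-|r|^2)=1$ for real $z$. Thus $r$, $\log(1+r)$, $\log a$ and $1/a$ are bounded and holomorphic in the upper half-plane, and continuous up to the boundary. Replacing $z$ by $-\bar z$ conjugates each of them.

The two functions $w=\operatorname{Re}\hat P+i\operatorname{Re}\hat Q$ and $w=\operatorname{Im}\hat P+i\operatorname{Im}\hat Q$ solve $\dot w=-i\rho w+q\bar w$. For $z=\rho$, equation (9) gives $\partial_\tau(w+R\bar w)=(-i\rho+qR)(w+R\bar w)$. Hence
$$\mathrm e^{i\rho T}w(T)=a\,\big(w(0)+r\bar w(0)\big).$$
Sum $|w|^2$ and $w^2$ over the two choices of $w$, and integrate over the sphere. At time $T$ this gives
$$e=|a|^2\big[(1+|r|^2)e_0+2\operatorname{Re}(r\bar g_0)\big],\qquad \mathrm e^{2i\rho T}g=a^2(g_0+2re_0+r^2\bar g_0).\tag{11}$$
Multiplying the first formula by $1-|r|^2$ gives the first key identity:
$$\mathcal D:=|r|^2(e+e_0)=e-e_0-2\operatorname{Re}(r\bar g_0).\tag{12}$$
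We also have
$$|\mathrm e^{2i\rho T}g-g_0|\le C|r|(e+e_0)+C|1-a^{-1}|\,e_0 .\tag{13}$$
This follows from (11) if $|r|\le\frac12$, and from $|g|\le e$ otherwise.

Let $\mathbb P_NF=\frac2\pi\int\frac{N}{\rho^2+N^2}F$. Poisson's formula gives $\alpha_N:=\log a(iN)=\mathbb P_N\log|a|$. At $z=iN$ the function $R$ is real, and $q=(2NR-\dot R)/(1-R^2)$. This yields the second key identity, a trace formula:
$$\alpha_N=2N\int_0^T\frac{R^2\,d\tau}{1-R^2}-\frac12\log\big(1-r(iN)^2\big)\ \ge\ 2N\int_0^TR(\tau,iN)^2d\tau .\tag{14}$$
Since $|a|\ge1$ on the real line,
$$\mathbb P_N|1-a^{-1}|^2\le2-2/a(iN)\le2\alpha_N .\tag{15}$$

We now regard $r,a,\alpha_N,\mathcal D$ as functions of the final time. The functions $a$ and $ar$ are the coefficients of the solution operator of $\dot{\tilde w}=q\,\mathrm e^{2i\rho\tau}\overline{\tilde w}$. So they are locally Lipschitz in time, uniformly in real $\rho$. Hence $\|\mathcal D\|_\gamma$ is continuous in time, and it vanishes initially.

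### The bootstrap

We will choose $\delta\in(0,1)$ and then $\eta\le\delta$ so that
$$\sup_{[0,T]}\|\mathcal D\|_\gamma\le\delta\quad\Longrightarrow\quad\|\mathcal D(T)\|_\gamma\le\delta/2 .\tag{16}$$
Assume the left side. By (12), (8) and $\gamma>1$, on $[0,T]$ we have
$$\|e\|_\gamma\le C,\qquad \int\rho e\le C,\qquad |q|\le C\varepsilon .\tag{17}$$
So (16), continuity and Lemma 4 will prove the theorem. Steps 1 and 2 hold at every time in $[0,T]$, for $N\ge1$.

**Step 1: the Szegő condition bounds $\alpha_N$.** We claim that
$$\alpha_N\le C\delta+o(1).\tag{18}$$
We use the inequality $\log(1+X/\lambda_f)\le\ell_f+X/\mu$, valid for $X\ge0$.

Suppose first that $f_1\not\equiv0$. By (11), $e\ge|a|^2(e_0-|g_0|)\ge|a|^2\lambda_f/C$. Hence
$$\log|a|^2=\log(1+|a|^2|r|^2)\le\ell_f+C\mathcal D/\mu .$$

Suppose next that $f_1\equiv0$. Then $g_0=e_0\ge\lambda_f/C$, and (11) and (12) give
$$|a|^2|1+r|^2=1+2\operatorname{Re}r+\mathcal D/e_0 .$$
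Where $\ell_f\le1$, use $\log X\le X-1$. Where $\ell_f>1$, bound the right side by $3(1+\mathcal D/e_0)$. In both cases
$$\log|a|^2+\log|1+r|^2\le2\operatorname{Re}r+5\ell_f+C\mathcal D/\mu .$$
By Poisson's formula and (10), both $\mathbb P_N\operatorname{Re}r$ and $\mathbb P_N\log|1+r|$ are $o(1)$.

So for either type of datum, $\alpha_N\le C\,\mathbb P_N(\ell_f+\mathcal D/\mu)+o(1)$. Dyadic decomposition gives, for $F\ge0$ and $L\ge1$,
$$\mathbb P_NF\le C\sup_{L\ge N}\frac1L\int_0^LF,\qquad \frac1L\int_0^L\frac{\mathcal D}\mu\le C\|\mathcal D\|_\gamma .$$
Together with (S) and $d(f;b)\le\eta\le\delta$, this proves (18).

**Step 2: consequences of (T).** Fix an integer $J\ge\gamma$, and let $W(t)=\min(t^{2J+1},t)$. Since $1<\gamma<2J+1$,
$$\int W(\rho/N)|F|\le CN^{-\gamma}\|F\|_\gamma .\tag{19}$$
We have $\int_t^\infty|G^N|\le Ct^{-\gamma}$, so the functions $WG^N$ have uniformly small mass near $0$ and $\infty$. By (T), they form a relatively compact subset of $L^1(0,\infty)$.

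Fix a continuous $\Psi$ with $|\Psi|\le W$. Only finitely many such functions will occur. We claim that
$$N^\gamma\Big|\int\Psi(\rho/N)\,\mathrm e^{-2i\rho\tau}g_0\Big|\le C\eta+o(1)\qquad(\tau\ge1),\tag{20}$$
$$N^\gamma\Big|\int\Psi(\rho/N)\,r\bar g_0\Big|\le C\eta+o(1),\tag{21}$$
$$N^\gamma\int W(\rho/N)\,|1-a^{-1}|\,e_0\le C\eta+\Theta(\alpha_N).\tag{22}$$
Here $\Theta$ is a fixed nondecreasing function with $\Theta(0+)=0$.

In each estimate, replacing $G_f$ by $G_b$ costs at most $C\eta$, by (19). We then substitute $\rho=Nt$. Estimate (20) is the Riemann–Lebesgue lemma, which is uniform on compact subsets of $L^1$.

For (21), let $\pi_\nu$ be the Poisson kernel at height $\nu$. If $\tilde r$ is holomorphic in the upper half-plane with $|\tilde r|\le1$, then
$$\Big|\int_{\mathbb R}\tilde rF\Big|\le\|F-\pi_\nu*F\|_1+\|F\|_1\sup_{\operatorname{Im}z=\nu}|\tilde r(z)| .\tag{23}$$
Take $\tilde r(z)=r(Nz)$ and $\nu=N^{-1/2}$. The first term is $o(1)$ by compactness. The second is $O(N^{-1/2})$ by (10) and (17).

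For (22), the function $\chi(t)=|1-a(Nt)^{-1}|$ is at most $2$, and $\int_0^\infty\chi^2(1+t^2)^{-1}dt\le\pi\alpha_N$ by (15). Such functions tend to zero locally in measure as $\alpha_N\to0$. Their integrals against a compact subset of $L^1$ therefore tend to zero uniformly.

By Cauchy–Schwarz, $\||r|(e+e_0)\|_\gamma\le C\sqrt\delta$. Combining this with (13), (19), (20) and (22) gives
$$N^\gamma\Big|\int\Psi(\rho/N)\,g(\tau)\Big|\le C\sqrt\delta+C\,\Theta(\alpha_N(\tau))+o(1)\qquad(1\le\tau\le T).\tag{24}$$

**Step 3: square integrability in time.** Let $K=J^2+2J$ and $\phi=\rho^2/(\rho^2+N^2)$. For $0\le j\le K$, put
$$E_j=\varepsilon\int\phi^{j+1}e,\qquad X_j=\varepsilon\int\phi^{j+1}x,\qquad Y_j=\varepsilon\int\phi^{j+1}\frac N\rho\,y,\qquad Z=\varepsilon\int\phi^{K+1}\frac\rho N\,y .$$
We have $\rho\phi^{j+1}=\rho-\frac{N^2}\rho(\phi+\dots+\phi^{j+1})$. So (8) gives
$$\dot E_j=2qX_j,\qquad \dot Y_j=-2NX_j,\qquad \dot X_j=2q(h+E_j)-2N(Y_0+\dots+Y_j),\tag{25}$$
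as well as $hq=N(Y_0+\dots+Y_K+Z)$. Set
$$p=\sum_{j=0}^K(|X_j|+|Y_j|),\qquad H=|Z|+\sum_{j=J}^K(|X_j|+|Y_j|).$$
The weights occurring in $H$ have the form $\Psi(\rho/N)$ with $0\le\Psi\le W$. Using (17) and (19), we get
$$|q|\le CN(p+H),\qquad p+E_0\le\frac{C\varepsilon}N,\qquad H+E_J\le C\varepsilon N^{-\gamma}.\tag{26}$$
Note also that $E_j$ decreases with $j$.

Let $R=R(\tau,iN)$, with final time $T$. By (9), (10) and (17), $|q+\dot R|\le CN|R|$ and $|R|\le C/N$. By (25), the functions $z_j^\pm=X_j\pm Y_j+2(h+E_j)R$ therefore satisfy
$$|\dot z_j^\pm\pm2Nz_j^\pm|\le CN\Big(|R|+\sum_{i<j}|Y_i|\Big),\qquad |z_j^\pm|\le \frac CN .$$
Integrate forwards from $0$ for the upper sign, and backwards from $T$ for the lower sign. Young's inequality gives, in $L^2(0,T)$,
$$\|z_j^\pm\|\le C\Big(N^{-3/2}+\|R\|+\sum_{i<j}\|Y_i\|\Big).$$
Induction on $j$, together with (14) and (18), yields
$$N\int_0^Tp^2\,d\tau\le C\delta+o(1).\tag{27}$$

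**Step 4: the energy flux to high frequencies is cubic.** We compute with polynomials in $\zeta$ modulo $\zeta^{K+1}$. Let $\mathbf E=\sum E_j\zeta^j$, and define $\mathbf X$ and $\mathbf Y$ in the same way. Put
$$\Gamma=h+(1-\zeta)\mathbf E,\qquad \Omega=(1-\zeta)\mathbf X^2-\mathbf Y^2 .$$
The constant term of $\Gamma$ is $h+E_0\ge C^{-1}$, so $\Gamma$ is invertible. Equations (25) become
$$\dot{\mathbf E}=2q\mathbf X,\qquad \dot{\mathbf Y}=-2N\mathbf X,\qquad (1-\zeta)\dot{\mathbf X}=2q\Gamma-2N\mathbf Y .$$
Hence $\dot\Omega=2\Gamma\dot{\mathbf E}$, and
$$\partial_\tau\Big(\mathbf E-\frac{\Omega}{2\Gamma}\Big)=q\,\Omega\,\frac{h_1+2(1-\zeta)\mathbf X}{2\Gamma^2}.\tag{28}$$

Let $\mathbf F=\sum F_l\zeta^l$ denote either $1/(2\Gamma)$ or the last fraction in (28). All the $F_l$ are bounded. We claim that $|F_l|\le C\varepsilon N^{-\gamma}$ for $l>J^2$.

Indeed, $F_l$ is a finite sum of bounded multiples of products of coefficients of $(1-\zeta)\mathbf E$ and $(1-\zeta)\mathbf X$, with positive indices adding up to $l$. By (26), each factor is $O(\varepsilon/N)$, and a factor with index greater than $J$ is $O(\varepsilon N^{-\gamma})$. If $l>J^2$, then either some index exceeds $J$ or there are more than $J\ge\gamma$ factors. This proves the claim.

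The coefficient $[\Omega\mathbf F]_K$ of $\zeta^K$ is a sum of terms $\pm X_iX_jF_l$ and $-Y_iY_jF_l$ with $i+j+l\ge K-1$. If $i,j<J$, then $l>J^2$. Consequently
$$|[\Omega\mathbf F]_K|\le Cp^2\qquad\text{and}\qquad |[\Omega\mathbf F]_K|\le Cp\,(H+\varepsilon N^{-\gamma-1}).$$
Recall that $|q|\le CNH+CNp$. Use the first bound with $NH$ and the second with $Np$. Integrating the $\zeta^K$ coefficient of (28) then gives
$$|E_K(T)-E_K(0)|\le C\varepsilon N^{-\gamma-1}+CN\int_0^Tp^2\,(H+\varepsilon N^{-\gamma-1})\,d\tau .$$

By (26), the times $\tau\le1$ contribute at most $C\varepsilon N^{-\gamma-1}$. For $N\ge N_1(\delta)$, (18) gives $\alpha_N\le C_1\delta$ on $[0,T]$. For $\tau\ge1$ we bound $H$ by (24), and then apply (27). This gives
$$N^\gamma\Big|\int\phi^{K+1}(e(T)-e_0)\Big|\le C\delta\big(\sqrt\delta+\Theta(C_1\delta)\big)+o(1).$$
Now multiply (12) by $\phi^{K+1}$, integrate, and use (21). Since $\mathcal D\ge0$ and $\phi\ge\frac12$ for $\rho\ge N$, we obtain
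$$(1+N)^\gamma\int_N^\infty\mathcal D(T)\le C\delta\big(\sqrt\delta+\Theta(C_1\delta)\big)+C\eta+o(1)\qquad(N\ge N_1).$$

Fix $\delta$ so that the first term is at most $\delta/4$. Next fix $N_0\ge N_1$ so that the last term is at most $\delta/8$ for $N\ge N_0$. For all small $\eta$ we then have
$$(1+N)^\gamma\int_N^\infty\mathcal D(T)\le\delta/2\qquad(N\ge N_0).\tag{29}$$

**Step 5: low frequencies.** We show that $\int\mathcal D(T)\to0$ as $\eta\to0$, uniformly in $T$. By (12) and conservation of energy,
$$\int\mathcal D=\int e-\int e_0-2\operatorname{Re}\int r\bar g_0,\qquad \int e=\frac1{\sqrt{m(s)}}\Big(\mathcal E+\frac{s\,m(s)-M(s)}\varepsilon\Big).\tag{30}$$

*Case (a).* Here $s\le C\varepsilon$ and $\varepsilon\le\eta$, so $\int e-\int e_0=O(\eta)$. In $\int r\bar g_0$, replace $G_f$ by $G_b$ at cost $C\eta$. By (10) and (17), $|r(z)|\le C\eta/\operatorname{Im}z$. Applying (23) to the entries of $G_b$, with $\nu=\sqrt\eta$, shows that the integral tends to zero.

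*Case (b).* Here $\varepsilon=1$. Let $s_0$ and $c_0$ be the initial values of $s$ and $c$. Since $|s_0-\|\nabla b_0\|_2^2|\le C\eta$, the hypothesis on $G_b$ gives $\int|g_0|\le C\eta$. By (8), $e^2-|g|^2$ is conserved. Hence
$$c_0(|D|v,|D|v)_\rho+c_0^{-1}(v_t,v_t)_\rho\ \ge\ \sqrt{e^2-x^2}\ \ge\ \sqrt{e_0^2-|g_0|^2}\ \ge\ e_0-|g_0| .$$
Integrating in $\rho$ and using conservation of energy gives
$$M(s)-M(s_0)-m(s_0)(s-s_0)\le C\eta .$$
Since $m'>0$, it follows that $|s-s_0|\le C\sqrt\eta$. Then (30) gives $\int\mathcal D\le C\sqrt\eta$.

In both cases, choose $\eta$ so small that $\int\mathcal D(T)\le\frac\delta2(1+N_0)^{-\gamma}$. Together with (29), this proves (16), and hence Theorem 2. ∎

## 5. Proof of Corollary 3

The map $N\mapsto G^N$ is continuous into $L^1_{\rm loc}(0,\infty)$. So (T) holds whenever $G^N$ converges in that space as $N\to\infty$.

**(i)** Condition (T) follows from this remark. For small $\kappa$, the function $\ell_{(\psi,0)}$ is integrable on $(0,\infty)$, which gives (S). Apply Theorem 2(a) with $f=b=(\psi,0)$.

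For the other two parts, put $\gamma=2\sigma-2$ and $k=(k_0,k_1)$. Then $G_k=\beta I$, where
$$\beta=|S^{n-1}|\,\rho^{n+1}(1+\rho^2)^{-\sigma-n/2}\sim|S^{n-1}|\,\rho^{-1-\gamma}\qquad(\rho\to\infty).$$
Also $\int(1+\rho)^\gamma\operatorname{tr}G_f\le C\|f\|^2_{H^\sigma\times H^{\sigma-1}}$.

**(ii)** We have $N^{1+\gamma}G_f(N\cdot)\to0$ in $L^1_{\rm loc}$. By Cauchy–Schwarz, $f+\theta k$ therefore satisfies (T).

On each sphere, project orthogonally onto the real span of $|D|k_0$ and $k_1$. This gives
$$G_{f+\theta k}\ge\beta\,(\theta I+B)^{\mathsf T}(\theta I+B),$$
where $B(\rho)$ is a real $2\times2$ matrix with $\beta\|B\|^2\le\operatorname{tr}G_f$. Thus $\lambda_{f+\theta k}\ge\beta\varsigma^2$, where $\varsigma$ is the least singular value of $\theta I+B$. It satisfies
$$\varsigma\ge|\theta|-\|B\|,\qquad \varsigma\ge\frac{|\det(\theta I+B)|}{|\theta|+\|B\|}.$$
The determinant is a monic quadratic in $\theta$, so $\int_{\mathbb R}\log^+|\det(\theta I+B)|^{-1}d\theta\le4$.

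Fix $\theta_0>0$. Use the first bound on $\varsigma$ when $\|B\|\le\theta_0/2$, and the second otherwise. We obtain
$$\int_{\theta_0\le|\theta|\le2\theta_0}\log^+\frac{\theta_0}{2\varsigma}\,d\theta\le C_{\theta_0}\log(1+\|B\|^2).$$
The right side is integrable against $d\rho/(1+\rho)$. Indeed, $\log(1+\|B\|^2)$ is at most $C\rho^{1+\gamma}\operatorname{tr}G_f$ for $\rho\ge1$, and at most $\operatorname{tr}G_f+\log(1+1/\beta)$ for $\rho\le1$. Moreover,
$$\ell_{f+\theta k}\le\log^+\frac{4\mu}{\theta_0^2\beta}+2\log^+\frac{\theta_0}{2\varsigma},$$
and the first term is integrable on $(0,\infty)$ when $\kappa$ is small.

By Fubini's theorem, $\int\ell_{f+\theta k}\,d\rho/(1+\rho)<\infty$ for almost every $\theta$ in this range. Dominated convergence then gives (S). Let $\theta_0$ run through the powers of $2$, and apply Theorem 2(a).

**(iii)** The datum $b=\theta(k_0,ck_1)$ has $G_b=\theta^2\beta\operatorname{diag}(1,c^2)$. So it is a Szegő datum that satisfies the hypothesis of Theorem 2(b). For real-valued $v$ and $w$, the symmetry $\omega\mapsto-\omega$ gives $(v,iw)_\rho=0$. Hence $G_{b+if}=G_b+G_f\ge G_b$, and
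$$d(b+if;b)=\|G_f\|_\gamma\le C\|f\|_{H^\sigma\times H^{\sigma-1}}^2 .$$
Theorem 2(b) completes the proof. ∎
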